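\documentclass[oneside,english]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SEP}{\operatorname{SEP}_{\sigma,\mu,\nu}}
\newcommand{\Reg}{\mathcal{R}_{\mu,\nu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Root's barrier and the obstacle problem by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gassiat--Oberhauser--dos Reis that
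identifies Root's solution of the Skorokhod embedding problem with the contact
set of an obstacle problem. The barrier is built forward in time, by closing
each level once the potential of the stopped process has reached that of the
target. A single mollification then shows that this potential is a viscosity
solution, that there is no other, and that Root's embedding is minimal. The
proof covers the original setting of time-dependent, possibly degenerate
volatility and measures with only a first moment. It uses no existence,
regularity or comparison theorem from PDE theory and no earlier solution of the
embedding problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R$ and let $\sigma$ be a volatility
coefficient. The Skorokhod embedding problem asks for a stopping time $\tau$
with
\begin{equation}\tag{SEP}\label{eq:sep}
\left\{\begin{array}{l}
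dX_t=\sigma(t,X_t)\,dB_t,\quad X_0\sim\mu,\\[2pt]
X_\tau\sim\nu,\quad X^\tau=(X_{t\wedge\tau})_{t\ge0}\text{ uniformly integrable};
\end{array}\right.
\end{equation}
see \cite{Obloj} for a survey. For Brownian motion, Root \cite{Root} found a
solution that is the hitting time of a barrier in time-space. Loynes
\cite{Loynes} settled its uniqueness, and Rost \cite{Rost} proved its
minimality and extended it to Markov processes. Dupire \cite{Dupire} saw that
the barrier should be the contact set of an obstacle problem. Cox--Wang
\cite{CW} proved this for smooth, time-independent $\sigma$, by combining
Rost's existence theorem with the theory of variational inequalities.

Gassiat--Oberhauser--dos Reis \cite{GOR} then showed, for time-dependent and
possibly degenerate $\sigma$, that regular Root barriers solving \eqref{eq:sep}
correspond exactly to viscosity solutions of the obstacle problem, and deduced
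existence and minimality. Their proof needs a comparison principle based on the
parabolic theorem of sums, an existence theorem for the PDE, viscosity theory
with discontinuous coefficients to obtain monotonicity in time, and a further
comparison with time-shifted barriers. Later approaches are formulated for
time-homogeneous processes. Beiglb\"ock--Cox--Huesmann \cite{BCH} obtain the
barrier from a monotonicity principle in optimal transport.
Cox--Ob\l\'oj--Touzi \cite{COT} use optimal stopping and time reversal, first
for atomic targets and then in the limit. Gassiat--Oberhauser--Zou \cite{GOZ}
use Rost's theorem and Markov duality. For random walks and a given barrier,
Backhoff-Veraguas--Cox--Grass--Huesmann \cite{BCGH} give a direct proof of the
optimal stopping representation.

This article proves the characterization in \cite[Theorem 2]{GOR}, together
with the supersolution, existence and minimality statements
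\cite[Theorem 1, Corollary 1, Theorem 3]{GOR}, under the same assumptions. We
do not treat the reversed barriers or the numerical schemes of that paper. The
proof rests on two observations.

Firstly, the barrier can be constructed without solving any equation. The
potential $-\E|X_{t\wedge\tau}-x|$ decreases in $t$, and it stops decreasing as
soon as the level $x$ joins the barrier. So we inspect it at the times $k/n$
and add to the barrier every level where it has reached the potential of $\nu$.
The overshoot vanishes as $n\to\infty$, and any limit of these barriers embeds
$\nu$.

Secondly, we never have to compare two arbitrary viscosity solutions, because
one of the two is always a potential. With a suitable kernel, the mollified
potential satisfies the required differential inequalities classically, up to a
uniformly small error. It can therefore serve as a test function, and
comparison follows from the definition of a viscosity solution.

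Several ingredients are borrowed. Compactness of barriers and convergence of
their hitting times go back to Root \cite{Root}, and the use of potentials to
Chacon \cite{Chacon}. That the potential is constant in time on the barrier is
used in \cite{CW,GOR}. The forward construction is a delay approximation in the
manner of Tonelli's for ODEs; for the simple random walk, randomized Root times
are built from a forward recursion of potentials in \cite{HOZ}. Mollifying the
potential and splitting the error in two terms is taken from \cite{GOR}, as is
the derivation of minimality from comparison. The kernel that makes the error
uniformly small is that of Yamada--Watanabe \cite{YW}.

\subsection*{Structure of the article.}
Section \ref{sec:super} fixes the setting and shows that every embedding gives
a supersolution (Theorem \ref{thm:super}). Section \ref{sec:root} constructs
the barrier and proves the characterization (Theorem \ref{thm:main}) and
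minimality (Theorem \ref{thm:min}). Section \ref{sec:comp} contains the
mollification lemma and the comparison principle; it uses only the definitions
and the elementary facts \eqref{eq:decrease} and \eqref{eq:onR}.

\section{Potentials of Skorokhod embeddings as supersolutions}\label{sec:super}

\subsection{Notation and assumptions}
We work on a filtered probability space satisfying the usual conditions, with
an $(\mathcal F_t)$-Brownian motion $B$ and an $\mathcal F_0$-measurable
$X_0\sim\mu$. The potential of a probability measure $\lambda$ with finite mean
$m$ is
\[
u_\lambda(x)=-\int|x-y|\,\lambda(dy).
\]
It is concave and $1$-Lipschitz, $u_\lambda''=-2\lambda$ in the sense of
distributions, and $u_\lambda(x)+|x-m|\to0$ as $|x|\to\infty$. The following is
the assumption of \cite{GOR}, and it is in force throughout.

\begin{assumption}\label{as}
The probability measures $\mu,\nu$ have first moments and $u_\nu\le u_\mu$. The
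function $\sigma:[0,\infty)\times\R\to\R$ is continuous, it is Lipschitz in $x$
uniformly in $t$, and $|\sigma(t,x)|\le\sigma_{LG}(1+|x|)$ for a constant
$\sigma_{LG}$. For every compact subset $K$ of the open set
\[
I=\{x\in\R:u_\nu(x)<u_\mu(x)\}
\]
we have $\inf_{[0,\infty)\times K}\sigma>0$.
\end{assumption}

Since $u_\nu\le u_\mu$, the two means agree, so $u_\mu-u_\nu\to0$ at
$\pm\infty$. Let $X$ be the strong solution of the equation in \eqref{eq:sep}.
The usual $L^2$ estimate, applied conditionally on $X_0$, gives
\begin{equation}\label{eq:dom}
\E\sup_{s\le t}|X_s|<\infty\qquad\text{for all }t<\infty.
\end{equation}
In particular $X$ is a martingale.

\begin{defn}
$\SEP$ is the set of stopping times $\tau$ that solve \eqref{eq:sep}. The
\emph{potential} of an arbitrary stopping time $\tau$ is
\[
u^\tau(t,x)=-\E|X_{t\wedge\tau}-x|,\qquad(t,x)\in[0,\infty)\times\R.
\]
\end{defn}

Stopping times may be infinite, and $X_\tau=\lim_{t\to\infty}X_{t\wedge\tau}$
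when $X^\tau$ is uniformly integrable. Assumption \ref{as} forces this
convention: consider $\sigma(t,x)=x$, $\mu=\delta_1$ and
$\nu=\frac12(\delta_0+\delta_2)$.

By \eqref{eq:dom}, $u^\tau$ is continuous. It is non-increasing in $t$ because
$|X^\tau-x|$ is a submartingale, and $u^\tau(0,\cdot)=u_\mu$. If $\tau\in\SEP$,
then $X_{t\wedge\tau}\to X_\tau$ in $L^1$, so
\begin{equation}\label{eq:decrease}
u_\mu(x)\ge u^\tau(t,x)\downarrow u_\nu(x)\qquad\text{as }t\to\infty.
\end{equation}

Besides the formulas of It\^o and Tanaka, we use the Dambis--Dubins--Schwarz
theorem \cite[Theorem V.1.7]{RY}: a continuous local martingale $Y$ with
$Y_0=0$ can be written as $Y=W_{\langle Y\rangle}$, with $W$ a Brownian motion
on an extension of the probability space.

\begin{lem}\label{lem:paths}
Let $S$ be a stopping time. Almost surely:
\begin{enumerate}
\item if $S<\infty$ and $h>0$, then on $[S,S+h]$ the path of $X$ either is
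constant or takes values on both sides of $X_S$, and the latter holds if
$X_S\in I$;
\item $X_t$ does not converge to a point of $I$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Y=X_{S+\cdot}-X_S$ as $W_{\langle Y\rangle}$, conditionally on
$S<\infty$. Brownian motion takes both signs immediately, and
$\langle Y\rangle_h>0$ if $X_S\in I$. This gives (i). For (ii) take $S=0$.
Convergence to a point of $I$ would force $\langle Y\rangle_\infty=\infty$, but
$W$ has no limit at infinity.
\end{proof}

\begin{lem}\label{lem:absorb}
Let $\tau$ be a stopping time, $x\in\R$ and $0\le s\le t<\infty$. Then
$u^\tau(s,x)=u^\tau(t,x)$ if and only if, almost surely, the path of $X^\tau$
on $[s,t]$ never leaves $x$ after visiting it.
\end{lem}

\begin{proof}
Put $M=X^\tau-x$. If $M$ is absorbed at $0$ on $[s,t]$, then
$|M_t|=\operatorname{sgn}(M_s)M_t$, which has expectation $\E|M_s|$.
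Conversely, if $\E|M_s|=\E|M_t|$, then the submartingale $|M|$ is a martingale
on $[s,t]$, and a non-negative continuous martingale is absorbed at $0$.
\end{proof}

\subsection{Viscosity solutions}
Put $\cL=\partial_t-\frac{\sigma^2}2\partial_{xx}$. Let $w$ be continuous on an
open set $O\subset(0,\infty)\times\R$ and let $c\in\R$. We write $\cL w\le c$
in $O$ if $\cL\varphi(z)\le c$ whenever $\varphi\in C^{1,2}$ and $w-\varphi$
has a local maximum at $z\in O$. We define $\cL w\ge c$ in the same way with
local minima. For $w\in C^{1,2}$ these are the classical inequalities. The
obstacle problem is
\begin{equation}\label{eq:obs}
\left\{\begin{array}{rcl}
\min(u-u_\nu,\cL u)&=&0\quad\text{on }(0,\infty)\times\R,\\
u(0,\cdot)&=&u_\mu.
\end{array}\right.
\end{equation}

\begin{defn}
A continuous function $w$ on $[0,\infty)\times\R$ is
\begin{enumerate}
\item a \emph{subsolution} of \eqref{eq:obs} if $w(0,\cdot)\le u_\mu$ and
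$\cL w\le0$ in $\{t>0,\ w>u_\nu\}$;
\item a \emph{supersolution} if $w(0,\cdot)\ge u_\mu$, $w\ge u_\nu$ and
$\cL w\ge0$ in $\{t>0\}$;
\item a \emph{viscosity solution} if it is both.
\end{enumerate}
It has \emph{linear growth} if $\sup_{t,x}|w(t,x)|/(1+|x|)<\infty$.
\end{defn}

This is the definition of \cite{CIL,GOR}, written with test functions instead
of jets. There, $w\ge u_\nu$ is required only at points where $w$ can be
touched from below, but such points are dense.

\subsection{Every embedding gives a supersolution}

\begin{thm}\label{thm:super}
For every $\tau\in\SEP$, the potential $u^\tau$ is a supersolution of
\eqref{eq:obs} with linear growth, and $u^\tau(t,\cdot)\to u_\nu$ as
$t\to\infty$.
\end{thm}

\begin{proof}
By \eqref{eq:decrease}, only $\cL u^\tau\ge0$ remains to be shown. Suppose that
$u^\tau-\varphi$ has a local minimum at $z_0$ and $\cL\varphi(z_0)<0$. Then
$\cL\varphi\le-\eta$ near $z_0$ for some $\eta>0$, while $\varphi-u^\tau$ has a
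local maximum at $z_0$. Lemma \ref{lem:touch}(i) below excludes this.
\end{proof}

\section{Root's solution}\label{sec:root}

\subsection{Root barriers and their hitting times}

\begin{defn}
A \emph{Root barrier} is a closed set
$R\subset[0,\infty]\times[-\infty,\infty]$ that contains all points with
$t=\infty$ or $x=\pm\infty$, and such that $(s,x)\in R$ and $t\ge s$ imply
$(t,x)\in R$. Following \cite{GOR}, we call it \emph{regular}, and write
$R\in\Reg$, if it contains $[0,\infty]\times N$, where
$N=[-\infty,\infty]\setminus I$. We put
\[
\tau^R=\inf\{t\ge0:(t,X_t)\in R\},\qquad u^R=u^{\tau^R}.
\]
\end{defn}

Taking the infimum over $t>0$, as in \cite{GOR}, gives the same time almost
surely. Indeed, if $(0,X_0)\in R$, then $R$ contains the whole level $X_0$, and
by Lemma \ref{lem:paths}(i) the process is at that level at arbitrarily small
positive times.

From now on, time-space points have finite coordinates unless stated otherwise.
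If $(s,x)\in R$, then any visit to $x$ from time $s$ on stops the process. So
Lemma \ref{lem:absorb} gives
\begin{equation}\label{eq:freeze}
u^R(t,x)=u^R(s,x)\qquad\text{for }(s,x)\in R\text{ and }t\ge s.
\end{equation}
Letting $t\to\infty$ and using \eqref{eq:decrease}, we obtain
\begin{equation}\label{eq:onR}
u^R=u_\nu\text{ on }R\qquad\text{whenever }\tau^R\in\SEP.
\end{equation}

The non-empty closed subsets of the compact metrizable space
$[0,\infty]\times[-\infty,\infty]$ form a compact space for the Hausdorff
distance. If $R_n\to R$, then every point of $R$ is a limit of points
$z_n\in R_n$, and every accumulation point of such a sequence lies in $R$. It
follows that $\Reg$ is closed, hence compact. The next lemma is Root's
\cite{Root}, adapted to our setting.

\begin{lem}\label{lem:conv}
If $R_n\to R$ in $\Reg$, then $\tau^{R_n}\to\tau^R$ almost surely.
Consequently $u^{R_n}(z_n)\to u^R(z)$ whenever $z_n\to z$.
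\end{lem}

\begin{proof}
Write $\tau_n=\tau^{R_n}$ and $\tau=\tau^R$. If a subsequence of $\tau_n$ tends
to $s<\infty$, then $(s,X_s)\in R$. Hence $\liminf\tau_n\ge\tau$.

For the other inequality we may assume $\tau<\infty$. If $X_\tau\in N$, then
$\tau_n\le\tau$ by regularity. If $X_\tau\in I$ and $h>0$, Lemma
\ref{lem:paths}(i) gives $s_1,s_2\in(\tau,\tau+h]$ with
$X_{s_1}<X_\tau<X_{s_2}$. Choose $(r_n,x_n)\in R_n$ converging to
$(\tau,X_\tau)$. For large $n$ we have $r_n<s_1\wedge s_2$ and
$X_{s_1}<x_n<X_{s_2}$. So $X$ visits $x_n$ between the times $s_1$ and $s_2$,
and $\tau_n\le\tau+h$.

The last assertion follows by dominated convergence from \eqref{eq:dom}.
\end{proof}

\subsection{Existence of a regular Root barrier}

\begin{prop}\label{prop:exist}
There is $R\in\Reg$ with $\tau^R\in\SEP$.
\end{prop}

\begin{proof}
\textbf{Step 1. Closing levels at discrete times.}
Fix $n$ and put $t_k=k/n$. Starting from $A_0=N$, define closed sets
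$A_k\subset[-\infty,\infty]$ and regular barriers $Q_k$, for $k\ge1$, by
\[
Q_k=\big(\{\infty\}\times[-\infty,\infty]\big)\cup
\bigcup_{j<k}[t_j,\infty]\times A_j,\qquad
A_k=A_{k-1}\cup\{x\in\R:u^{Q_k}(t_k,x)\le u_\nu(x)\}.
\]
Then $R_n=\bigcup_kQ_k$ is a regular barrier; let $u_n=u^{R_n}$. Since $R_n$
and $Q_k$ agree before time $t_k$, we have
$u_n(t_k,\cdot)=u^{Q_k}(t_k,\cdot)$. As $u_n$ is non-increasing in time, it
follows that $A_k\cap\R=\{x:u_n(t_k,x)\le u_\nu(x)\}$ for all $k\ge0$, and that
\begin{equation}\label{eq:upper}
u_n\le u_\nu\quad\text{on }R_n.
\end{equation}
We claim that, for all $(t,x)$,
\begin{equation}\label{eq:lower}
u_n(t,x)\ge u_\nu(x)-\omega_n(t),\qquad\text{where}\quad
\omega_n(t)=\E\sup_{r,s\le t,\ |r-s|\le1/n}|X_r-X_s|.
\end{equation}
For $x\in N$, \eqref{eq:freeze} gives $u_n(t,x)=u_\mu(x)=u_\nu(x)$. Otherwise
let $k$ be the largest index with $t_k\le t$ and $x\notin A_k$, and put
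$s=t\wedge t_{k+1}$. Either $s=t$ or $(s,x)\in R_n$. In both cases
\eqref{eq:freeze} gives
\[
u_n(t,x)=u_n(s,x)\ge u_n(t_k,x)-\omega_n(t)>u_\nu(x)-\omega_n(t).
\]

\textbf{Step 2. The limit.}
Along a subsequence, $R_n\to R\in\Reg$. Write $\tau=\tau^R$ and $u=u^R$. By
\eqref{eq:dom} and continuity of paths, $\omega_n(t)\to0$. Hence Lemma
\ref{lem:conv}, \eqref{eq:upper} and \eqref{eq:lower} yield
\begin{equation}\label{eq:limit}
u\ge u_\nu\text{ everywhere},\qquad u=u_\nu\text{ on }R.
\end{equation}
For $a>0$ we have $(|y|-a)^+=\frac12|y-a|+\frac12|y+a|-a$. So $u\ge u_\nu$
implies
\[
\sup_t\E\big(|X_{t\wedge\tau}|-a\big)^+\le\int(|y|-a)^+\,\nu(dy)\to0
\qquad\text{as }a\to\infty.
\]
Thus $X^\tau$ is uniformly integrable. If $\lambda$ is the law of $X_\tau$,
then $u(t,\cdot)\downarrow u_\lambda$ and $u_\nu\le u_\lambda\le u_\mu$.

\textbf{Step 3. The embedded law.}
Suppose that the open set $\{u_\lambda>u_\nu\}\subset I$ has a component $J$.
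On $\{\tau<\infty\}$ we have $(\tau,X_\tau)\in R$, so
$u_\lambda(X_\tau)\le u_\nu(X_\tau)$ by \eqref{eq:limit}. On
$\{\tau=\infty\}$ we have $X_\tau\notin I$ by Lemma \ref{lem:paths}(ii).
Therefore $\lambda(J)=0$, so $u_\lambda$ is affine on $J$ and
$u_\lambda-u_\nu$ is convex on $J$. This difference tends to $0$ at both ends
of $J$; at an infinite end, use $u_\mu-u_\nu\to0$. It is then non-positive on
$J$, a contradiction. Hence $u_\lambda=u_\nu$, that is, $\lambda=\nu$.
\end{proof}

\subsection{Root's barrier as the contact set}

\begin{thm}\label{thm:main}
Let $(\sigma,\mu,\nu)$ satisfy Assumption \ref{as}. Then:
\begin{enumerate}
\item there is exactly one $R\in\Reg$ with $\tau^R\in\SEP$;
\item there is exactly one viscosity solution $u$ of \eqref{eq:obs} with linear
growth. It is non-increasing in time and extends continuously to
$[0,\infty]\times[-\infty,\infty]$, with $u(\infty,\cdot)=u_\nu$ and with the
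value $-\infty$ at $x=\pm\infty$.
\end{enumerate}
With $u_\nu(\pm\infty)=-\infty$, these objects are related by
\begin{equation}\label{eq:rep}
R=\{(t,x)\in[0,\infty]\times[-\infty,\infty]:u(t,x)=u_\nu(x)\},\qquad
u(t,x)=-\E|X_{t\wedge\tau^R}-x|.
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem 2]{GOR}, the existence of $R$ is shown to be equivalent to
that of a viscosity solution that is non-increasing in time with limit $u_\nu$,
the two being related by \eqref{eq:rep}. Such a solution lies between $u_\nu$
and $u_\mu$, so it has linear growth. Theorem \ref{thm:main} therefore contains
both implications and both formulas, as well as \cite[Corollary 1]{GOR}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R$ be any regular barrier with $\tau=\tau^R\in\SEP$, and put $u=u^R$.
Proposition \ref{prop:exist} shows that there is one.

\textbf{Step 1. $u$ is the only viscosity solution with linear growth.}
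It is a supersolution with linear growth by Theorem \ref{thm:super}. Suppose
that $u-\varphi$ has a local maximum at a point $z_0$ with positive time
coordinate where $u>u_\nu$. By \eqref{eq:onR}, $z_0\notin R$. If
$\cL\varphi(z_0)>0$, then Lemma \ref{lem:touch}(ii), applied to $w=\varphi$,
gives a contradiction. So $u$ is also a subsolution. By Theorem \ref{thm:comp},
every viscosity solution with linear growth equals $u$. The continuous
extension exists by \eqref{eq:decrease}, since $u$ is $1$-Lipschitz in $x$ and
$u_\mu\to-\infty$ at $\pm\infty$. This proves (ii) and the second formula in
\eqref{eq:rep}.

\textbf{Step 2. $R$ is the contact set.}
Points with an infinite coordinate belong to both sets. By \eqref{eq:onR}, it
remains to show that $u(t,x)>u_\nu(x)$ for $(t,x)\notin R$. Regularity gives
$x\in I$, so this is clear if $u(t,x)=u_\mu(x)$. Assume therefore that
$u(t,x)<u_\mu(x)$, and let $S$ be the first time at which $X=x$. By Lemma
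\ref{lem:absorb}, the event $A=\{S<t\wedge\tau\}\in\mathcal F_S$ has positive
probability.

Since $R$ is a closed barrier, there is $\delta>0$ such that the rectangle
$D=[0,t+\delta]\times[x-\delta,x+\delta]$ misses $R$. By regularity
$[x-\delta,x+\delta]\subset I$, so $0<c\le\sigma^2\le C$ on $D$ for some
constants $c,C$. Under $\P(\,\cdot\mid A)$, write $Y=X_{S+\cdot}-x$ as
$W_{\langle Y\rangle}$. With positive probability, $|W|<\delta$ on
$[0,C(t+\delta)]$ and $W$ takes both signs on each subinterval of length
$c\delta$. Indeed, for large $k$ this holds for all paths in a uniform
neighbourhood of $r\mapsto\frac\delta2\sin(kr)$, and Wiener measure charges
such neighbourhoods.

Consider this event. As long as the time-space process stays in $D$ after time
$S$, the clock $\langle Y\rangle$ is at most $C(t+\delta)$, and so
$|Y|<\delta$. Hence the process stays in $D$ during $[S,t+\delta]$, and
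$\tau>t+\delta$. While $X$ runs from time $t$ to time $t+\delta$, the clock
advances by at least $c\delta$, so $X^\tau$ takes values on both sides of $x$.
Lemma \ref{lem:absorb} now gives
\[
u(t,x)>u(t+\delta,x)\ge u_\nu(x).
\]

Thus every regular barrier solving \eqref{eq:sep} is the contact set of the
unique solution in (ii). This proves (i) and completes \eqref{eq:rep}.
\end{proof}

\subsection{Minimality of Root's solution}

\begin{thm}\label{thm:min}
Let $R$ be as in Theorem \ref{thm:main}. Then $u^R\le u^\tau$ for every
$\tau\in\SEP$. Moreover, for every $t\ge0$ and every Borel function $f\ge0$,
the time $\tau^R$ minimizes
\[
\E\int_{t\wedge\tau}^\tau f(X_r)\,\sigma^2(r,X_r)\,dr
\qquad\text{over }\tau\in\SEP.
\]
\end{thm}

\begin{proof}
The first claim is Theorem \ref{thm:comp}(i) with $w=u^R$. Let $L^x$ be the
local time of $X$ at $x$. Tanaka's formula gives
$\E L^x_{s\wedge\tau}=u_\mu(x)-u^\tau(s,x)$, so
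$\E[L^x_\tau-L^x_{t\wedge\tau}]=u^\tau(t,x)-u_\nu(x)$ by \eqref{eq:decrease}.
By the occupation times formula, the quantity to be minimized equals
$\int f(x)\big(u^\tau(t,x)-u_\nu(x)\big)\,dx$.
\end{proof}

\section{A lemma about touching and a comparison principle}\label{sec:comp}

\subsection{A lemma about touching}
The following lemma says that a potential cannot be touched from below by a
strict subsolution, nor from above by a strict supersolution outside the
barrier. We applied it above to smooth $w$ to obtain the equation. Applied to
continuous $w$, it gives comparison.

\begin{lem}\label{lem:touch}
Let $\tau$ be a stopping time, $z_0\in(0,\infty)\times\R$ and $\eta>0$, and let
$w$ be continuous near $z_0$.
\begin{enumerate}
\item If $\cL w\le-\eta$ near $z_0$, then $w-u^\tau$ has no local maximum at
$z_0$.
\item If $\cL w\ge\eta$ near $z_0$, and $\tau=\tau^R$ for a Root barrier $R$
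with $z_0\notin R$, then $w-u^\tau$ has no local minimum at $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\subset(0,\infty)\times\R$ be a closed ball centred at $z_0$, disjoint
from $R$ in case (ii).

\textbf{Step 1. Mollification.}
Let $\eps\in(0,1)$. Since $\int_0^\eps dy/y=\infty$, there is a smooth
probability density $\beta$ with compact support in $(0,\eps)$ and
\[
y\,\beta(y)\le\eps\qquad\text{for all }y.
\]
On bounded sets, $\sigma^2$ is Lipschitz in space and uniformly continuous.
Having fixed $\beta$, we can therefore choose $h\in(0,\eps)$ so small that
\begin{equation}\label{eq:comm}
|\sigma^2(t,x)-\sigma^2(t+s,x+y)|\,\beta(y)\le C_K\,y\beta(y)+\eps\le(C_K+1)\eps
\end{equation}
for $(t,x)\in K$, $s\in[0,h]$ and $y\in\R$, with $C_K$ independent of $\eps$.
Let $\alpha$ be a smooth probability density supported in $(0,h)$, and put
\[
\varphi_\eps(t,x)=\iint u^\tau(t+s,x+y)\,\alpha(s)\beta(y)\,ds\,dy
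=-\int\E\,\psi(X_{(t+s)\wedge\tau}-x)\,\alpha(s)\,ds,
\]
where $\psi(v)=\int|v-y|\beta(y)\,dy$. The function $\varphi_\eps$ is smooth,
and $\varphi_\eps\to u^\tau$ uniformly on $K$ as $\eps\to0$.

We have $|\psi'|\le1$ and $\psi''=2\beta$. So It\^o's formula and
\eqref{eq:dom} give
\[
\E\,\psi(X_{t\wedge\tau}-x)=\E\,\psi(X_0-x)
+\int_0^t\E\big[\sigma^2(r,X_r)\,\beta(X_r-x)\,1_{r<\tau}\big]\,dr.
\]
Writing $r=t+s$, we obtain
\begin{align*}
\partial_t\varphi_\eps(t,x)
&=-\int\E\big[\sigma^2(r,X_r)\,\beta(X_r-x)\,1_{r<\tau}\big]\,\alpha(s)\,ds,\\
\tfrac12\partial_{xx}\varphi_\eps(t,x)
&=-\int\E\big[\beta(X_{r\wedge\tau}-x)\big]\,\alpha(s)\,ds,
\end{align*}
and hence
\begin{align*}
\cL\varphi_\eps(t,x)
={}&\int\E\big[\big(\sigma^2(t,x)-\sigma^2(r,X_r)\big)\beta(X_r-x)\,1_{r<\tau}\big]
\,\alpha(s)\,ds\\
&+\sigma^2(t,x)\int\E\big[\beta(X_\tau-x)\,1_{\tau\le r}\big]\,\alpha(s)\,ds.
\end{align*}
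On $K$, the first term is at most $(C_K+1)\eps$ in absolute value, by
\eqref{eq:comm}. The second term is non-negative. In case (ii) it vanishes on
$K$ for small $\eps$. Indeed, $\tau\le r$ implies $(r,X_\tau)\in R$, whereas
$\alpha(s)\beta(X_\tau-x)\ne0$ puts this point in $K+[0,\eps]^2$, which misses
$R$. Thus, on $K$ and for small $\eps$,
\begin{equation}\label{eq:approx}
\cL\varphi_\eps\ge-(C_K+1)\eps,\qquad\text{and in case (ii) also}\quad
\cL\varphi_\eps\le(C_K+1)\eps.
\end{equation}

\textbf{Step 2. Testing.}
Suppose that (i) fails, and let $q(z)=|z-z_0|^4$. Take $K$ so small that, on
$K$, we have $\cL w\le-\eta$ and $|\cL q|\le\eta/2$, and $z_0$ maximizes
$w-u^\tau$. Then $z_0$ is the only maximizer of $w-u^\tau-q$ on $K$. So for
small $\eps$, the function $w-\varphi_\eps-q$ attains its maximum over $K$ at
an interior point $z_\eps$. By definition,
$\cL(\varphi_\eps+q)(z_\eps)\le-\eta$, and so
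$\cL\varphi_\eps(z_\eps)\le-\eta/2$. This contradicts \eqref{eq:approx} as
$\eps\to0$.

If (ii) fails, then in the same way $w-\varphi_\eps+q$ has an interior minimum
at some $z_\eps$. There $\cL\varphi_\eps(z_\eps)\ge\eta/2$, which again
contradicts \eqref{eq:approx}.
\end{proof}

\subsection{Comparison with a potential}

\begin{thm}\label{thm:comp}
Let $\tau\in\SEP$, and let $w$ be continuous with linear growth.
\begin{enumerate}
\item If $w$ is a subsolution of \eqref{eq:obs}, then $w\le u^\tau$.
\item If $w$ is a supersolution of \eqref{eq:obs} and $\tau=\tau^R$ for a Root
barrier $R$, then $w\ge u^\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g(t,x)=e^{\kappa t}(1+x^2)$ with $\kappa=2\sigma_{LG}^2+1$. Then
$\cL g\ge1$, and $g(t,x)/(1+|x|)\to\infty$ as $t+|x|\to\infty$. By
\eqref{eq:decrease}, $w-u^\tau$ has linear growth.

(i) Suppose that $w>u^\tau$ somewhere. For small $\eta>0$, the function
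$w-\eta g-u^\tau$ then attains a positive maximum at some $z_0=(t_0,x_0)$, and
$t_0>0$ by the initial condition. As $w(z_0)>u^\tau(z_0)\ge u_\nu(x_0)$, we
have $\cL w\le0$ near $z_0$. Hence $\cL(w-\eta g)\le-\eta$ near $z_0$, contrary
to Lemma \ref{lem:touch}(i).

(ii) Suppose that $w<u^\tau$ somewhere. For small $\eta>0$, the function
$w+\eta g-u^\tau$ attains a negative minimum at some $z_0=(t_0,x_0)$ with
$t_0>0$. As $u^\tau(z_0)>w(z_0)\ge u_\nu(x_0)$, \eqref{eq:onR} shows that
$z_0\notin R$. Since $\cL(w+\eta g)\ge\eta$, this is contrary to Lemma
\ref{lem:touch}(ii).
\end{proof}

\end{document}
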